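# A short proof of unique solvability for a vortex filament in an external flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Aiki and Iguchi on local existence and uniqueness for a closed vortex filament in an external flow. Smoothing both factors of the binormal velocity by $(1-\varepsilon\partial_s^2)^{-1}$ turns the equation into an ordinary differential equation in $H^m$, and the smoothed binormal velocity still causes no stretching. An ordinary energy estimate in arclength then suffices. Uniqueness follows from an $L^2$ estimate for the difference of the curvature vectors. The proof also lowers the required regularity from $m\ge5$ to $m\ge4$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. A closed vortex filament $x(\cdot,t):\mathbb T\to\mathbb R^3$ in an external flow $F$ moves according to

$$
x_t=\frac{x_\xi\times x_{\xi\xi}}{|x_\xi|^3}+F(x,t),\qquad x(\cdot,0)=x_0. \tag{1}
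$$

For $k\ge2$ let $U^k=\{x\in H^k(\mathbb T;\mathbb R^3):\min|x_\xi|>0\}$. This is an open subset of $H^k$.

**Theorem.** *Let $T>0$, let $m\ge4$ be an integer, and let $x_0\in U^m$ and $F\in C([0,T];W^{m,\infty}(\mathbb R^3))$. Then there is $T_0\in(0,T]$ such that (1) has a unique solution*

$$
x\in C([0,T_0];U^m)\cap C^1([0,T_0];H^{m-2}).
$$

### Previous results

For $F=0$, (1) is the localized induction equation. It preserves arclength and has unique global solutions in Sobolev spaces; see Tani and Nishiyama [8]. A general $F$ stretches the filament. In that case Nishiyama [5] proved existence at low regularity, without uniqueness. Aiki and Iguchi [2, Theorem 2.1] proved the theorem above for $m\ge5$. I know of no other proof of their result. For a recent discussion of the forced equation, see [1, Section 4].

The proof in [2] uses a fourth-order parabolic regularization, together with a lower bound for $|x_\xi|$ taken from Nishiyama's work. To avoid a loss of derivatives, it splits the top derivative into tangential and normal parts, adds a correction to each, and applies a gauge transformation to the normal part. The same changes of unknown are then carried out for the difference of two solutions.

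### What is new

Write $\tau$ for the unit tangent, $\kappa$ for the curvature vector and $s$ for arclength.

1. We approximate the velocity $\tau\times\kappa$ by $R\tau\times R\kappa$, where $R=(1-\varepsilon\partial_s^2)^{-1}$. By the one-line identity (8), this velocity causes no stretching. The only existence theorem needed is that of Picard and Lindelöf.
2. The energy consists of plain Sobolev norms of $\log|x_\xi|$ and of the curve in arclength. It needs no correction terms and no gauge transformation. We estimate it directly on the approximate solutions.
3. Uniqueness uses only the skew-symmetry of $w\mapsto\partial_s(\tau\times\partial_sw)$.

The case $m=4$ comes at no extra cost. We also give the passage to the limit and the proof of continuity in $H^m$, which are not written out in [2].

Several ingredients are borrowed ideas. Energy estimates in arclength are standard for geometric flows of curves [3], and Song [6] compares curvatures to prove uniqueness for the skew mean curvature flow. Gaining a derivative from $|\tau|^2=1$ is classical when $F=0$ [7, 8]. Our regularization is a resolvent analogue of the lattice approximation of $\tau_t=\tau\times\tau_{ss}$ by Sulem, Sulem and Bardos [7]. The general scheme of an ODE approximation, compactness and continuity of the norm follows [4, Chapter 3]. No result of these works is used.

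## 2. Notation

We write $\|\cdot\|_k$ for the norm of $H^k(\mathbb T)$ in the variable $\xi$. We use the following standard facts, for $k\ge1$, without further comment.

* $H^1\subset L^\infty$, and $\|fh\|_j\le C\|f\|_k\|h\|_j$ for $0\le j\le k$.
* On bounded subsets of $H^k$ we have $\|\Phi(f)\|_k\le C\|\Phi\|_{W^{k,\infty}}$ and $\|\Phi(f)-\Phi(h)\|_k\le C\|\Phi\|_{W^{k+1,\infty}}\|f-h\|_k$.

Extend $F$ to all $t\in\mathbb R$ by its values at $t=0$ and $t=T$.

**Kinematics.** For $x\in U^m$ put

$$
g=|x_\xi|,\quad \ell=\log g,\quad ds=g\,d\xi,\quad D=g^{-1}\partial_\xi,\quad \tau=Dx,\quad \kappa=D\tau .
$$

Then $|\tau|=1$, $\tau\cdot\kappa=0$, and $\int Df\,ds=0$ for $f\in H^1$. Also

$$
x_{\xi\xi}=g^2\kappa+\ell_\xi\,x_\xi , \tag{2}
$$

so the equation in (1) reads $x_t=\tau\times\kappa+F(x,t)$.

Suppose a curve moves with velocity $V=x_t$, and let $\lambda=\tau\cdot DV$ be its stretching rate. Then $g_t=\lambda g$, and so $\partial_tD=D\partial_t-\lambda D$. By induction on $k$,

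$$
\ell_t=\lambda,\qquad (ds)_t=\lambda\,ds,\qquad \partial_tD^kx=D^kV-\sum_{j=0}^{k-1}D^j(\lambda D^{k-j}x). \tag{3}
$$

These formulas hold at any time at which $t\mapsto x(t)\in U^k$ is differentiable.

**The energy.** Define

$$
E(x)=\|x\|_0^2+\|\ell\|_{m-1}^2+\int|D^mx|^2ds .
$$

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $m$, on $\sup_t\|F(t)\|_{W^{m,\infty}}$, and on an upper bound for the energy of the curves involved. We write $A\simeq B$ if $A\lesssim B\lesssim A$.

Since $g^{\pm1}=e^{\pm\ell}$, we have $\|g^{\pm1}\|_{m-1}\lesssim1$. Hence $\|Df\|_{k-1}\simeq\|f_\xi\|_{k-1}$ for $1\le k\le m$. Induction on $k$, followed by Parseval's identity in the arclength variable, gives

$$
\|f\|_k^2\simeq\sum_{j=0}^k\int|D^jf|^2ds\simeq\int\big(|f|^2+|D^kf|^2\big)ds\qquad(0\le k\le m). \tag{4}
$$

In particular,

$$
g\simeq1,\qquad \|D^jx\|_{m-j}\lesssim1\qquad(0\le j\le m). \tag{5}
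$$

**The smoothing operator.** For $0<\varepsilon\le1$ let $R=(1-\varepsilon D^2)^{-1}$. This operator depends on the curve. On Fourier series in arclength, it multiplies $e^{i\omega s}$ by $(1+\varepsilon\omega^2)^{-1}$. So $R$ commutes with $D$, and (4) gives, uniformly in $\varepsilon$,

$$
\|Rf\|_k+\varepsilon\|Rf\|_{k+2}\lesssim\|f\|_k\quad(0\le k\le m-2),\qquad \|Rf-f\|_0\lesssim\varepsilon\|f\|_2 . \tag{6}
$$

## 3. The approximate flow

Let $F_\varepsilon$ be the mollification of $F$ in space at scale $\varepsilon$. It lies in $C(\mathbb R;W^{k,\infty})$ for every $k$. It satisfies $\|F_\varepsilon(t)\|_{W^{m,\infty}}\lesssim1$ and $|F_\varepsilon-F|\lesssim\varepsilon$. We approximate (1) by

$$
x_t=R\tau\times R\kappa+F_\varepsilon(x,t),\qquad x(0)=x_0 . \tag{7}
$$

Put $u=R\tau$, so that $Du=R\kappa$ and $\tau=u-\varepsilon D^2u$. Then

$$
\boxed{\,D(R\tau\times R\kappa)=u\times D^2u=\tau\times D^2R\tau .\,} \tag{8}
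$$

The right side is orthogonal to $\tau$. Thus in (7), as in (1), only the external flow stretches the curve.

**Lemma 1.** *For $x\in U^m$, uniformly in $\varepsilon$,*

$$
\Big|\int D^mx\cdot D^m(R\tau\times R\kappa)\,ds\Big|\lesssim1 .
$$

*Proof.* Put $n=m-1\ge3$, $a=D^mx=D^n\tau$ and $b=Ra\in H^2$. Then $a=b-\varepsilon D^2b$ and $\|a\|_0+\|b\|_0\lesssim1$.

We first show that the tangential components of $a$ and $b$ gain a derivative:

$$
\|\tau\cdot a\|_1+\|\tau\cdot b\|_1\lesssim1 . \tag{9}
$$

Applying $D^n$ to $|\tau|^2=1$ gives

$$
2\,\tau\cdot a=-\sum_{j=1}^{n-1}\binom nj D^j\tau\cdot D^{n-j}\tau ,
$$

and every factor on the right is bounded in $H^1$ by (5). Next, the product rule gives

$$
(1-\varepsilon D^2)(\tau\cdot b)=\tau\cdot a-2\varepsilon D(\kappa\cdot b)+\varepsilon\,(D\kappa)\cdot b .
$$

Apply $R$ to both sides. By (6), the operators $R:H^1\to H^1$ and $\varepsilon R:L^2\to H^2$ are uniformly bounded. Since $\kappa\cdot b$ and $(D\kappa)\cdot b$ are bounded in $L^2$, we obtain (9).

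Now (8) and Leibniz's rule give

$$
D^m(R\tau\times R\kappa)=\tau\times D^2b+n\,\kappa\times Db+\sum_{j=2}^n\binom nj D^j\tau\times RD^{n+2-j}\tau .
$$

In the sum, the orders $j$ and $n+2-j$ are at most $n$, and they are not both equal to $n$. So one factor is bounded in $L^2$ and the other in $H^1$, and the sum is bounded in $L^2$. For the first term, $a=b-\varepsilon D^2b$ gives

$$
\int a\cdot(\tau\times D^2b)\,ds=\int b\cdot(\tau\times D^2b)\,ds=-\int b\cdot(\kappa\times Db)\,ds .
$$

It remains to bound $J=\int c\cdot(\kappa\times Db)\,ds$, where $c=na-b$. Let $\beta=\tau\times\kappa$. Then $\kappa=\beta\times\tau$, so $\kappa\times Db=(\beta\cdot Db)\tau-(\tau\cdot Db)\beta$. Integrating the first resulting term by parts, we get

$$
J=-\int b\cdot D\big((\tau\cdot c)\beta\big)\,ds-\int(\beta\cdot c)\big(D(\tau\cdot b)-\kappa\cdot b\big)\,ds .
$$

By (5) and (9), $|J|\lesssim1$. ∎

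**Proposition 2.** *There are $T_*>0$ and $C$, independent of $\varepsilon$, such that (7) has a solution $x^\varepsilon\in C^1([-T_*,T_*];U^m)$ with*

$$
E(x^\varepsilon(t))\le E(x_0)+C|t|,\qquad \|x^\varepsilon_t(t)\|_{m-2}\le C . \tag{10}
$$

*Proof.* The functions $g^{-1}\in H^{m-1}$ and $\tau,\kappa\in H^{m-2}$ are locally Lipschitz in $x\in U^m$. Hence so is the isomorphism $1-\varepsilon D^2:H^m\to H^{m-2}$, in operator norm, and so is its inverse $R$. The right side of (7) is therefore a continuous map $U^m\times\mathbb R\to H^m$, locally Lipschitz in $x$ uniformly in $t$. The Picard–Lindelöf theorem gives a maximal $C^1$ solution $x$ with values in $U^m$.

Consider the times at which $E(x)\le E(x_0)+1$, and put $f=F_\varepsilon(x,t)$. By (5) and (6),

$$
\|f\|_m\lesssim1,\qquad \|x_t\|_{m-2}\lesssim1,\qquad \|x_t\|_m\lesssim\varepsilon^{-2}.
$$

By (8), the stretching rate is $\lambda=\tau\cdot Df$. Hence $\|\lambda\|_{m-1}\lesssim1$, and by (5),

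$$
\|D^j(\lambda D^{m-j}x)\|_0\lesssim\|\lambda\|_{m-1}\|D^{m-j}x\|_j\lesssim1\qquad(0\le j\le m-1).
$$

So (3) and Lemma 1 give

$$
\Big|\frac{dE}{dt}\Big|\lesssim1+\Big|\int D^mx\cdot D^m(R\tau\times R\kappa)\,ds\Big|\lesssim1 .
$$

Say $|dE/dt|\le C$, and put $T_*=1/(2C)$. By continuity, $E(x(t))\le E(x_0)+C|t|$ for all $|t|\le T_*$ in the interval of existence. At these times $g\simeq1$ and $\|x_t\|_m\lesssim\varepsilon^{-2}$. If the interval had an endpoint in $[-T_*,T_*]$, the solution would have a limit in $U^m$ there and could be continued. So it exists on $[-T_*,T_*]$. ∎

## 4. Uniqueness

Let $I$ be a compact interval. Call $x:I\to U^m$ a *bounded solution* if $\sup_IE(x)<\infty$, the map $x:I\to H^2$ is Lipschitz, and $x_t=\tau\times\kappa+F(x,t)$ for almost every $t$. Every solution in the class of the theorem is a bounded solution.

**Proposition 3.** *Two bounded solutions $x,\tilde x$ on $I$ that agree at one time agree on $I$.*

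*Proof.* Put $f=F(x,t)$. Since $D(\tau\times\kappa)=\tau\times D\kappa$, formula (3) with $k=2$ gives, for almost every $t$,

$$
\ell_t=\lambda=\tau\cdot Df,\qquad \kappa_t=D(\tau\times D\kappa)+G,\qquad G=D^2f-D(\lambda\tau)-\lambda\kappa .
$$

For any quantity $q$ attached to $x$, let $\tilde q$ be the same quantity for $\tilde x$, and put $\delta q=q-\tilde q$. Below, $D$ and $ds$ refer to $x$. The facts listed in Section 2 and the rule $\delta(Dq)=D\,\delta q+\delta(g^{-1})\,\tilde q_\xi$ give, in turn,

$$
\|\delta f\|_2,\ \ \|\delta\ell\|_1,\ \ \|\delta(g^{-1})\|_1,\ \ \|\delta\tau\|_1,\ \ \|\delta\lambda\|_1,\ \ \|\delta\kappa\|_0,\ \ \|\delta G\|_0,\ \ \|\delta x_t\|_0\ \lesssim\ \|\delta x\|_2 .
$$

The same rule gives $(\delta\kappa)_t=D(\tau\times D\,\delta\kappa)+r$, where

$$
r=D\big(\delta(g^{-1}\tau)\times\tilde\kappa_\xi\big)+\delta(g^{-1})\,\big(\tilde g^{-1}\tilde\tau\times\tilde\kappa_\xi\big)_\xi+\delta G .
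$$

Since $m\ge4$, we have $\|\tilde\kappa_\xi\|_1\lesssim1$, and so $\|r\|_0\lesssim\|\delta x\|_2$. The principal term drops out of the $L^2$ estimate:

$$
\int\delta\kappa\cdot D(\tau\times D\,\delta\kappa)\,ds=-\int D\,\delta\kappa\cdot(\tau\times D\,\delta\kappa)\,ds=0 .
$$

Therefore the Lipschitz function

$$
Q(t)=\|\delta x\|_0^2+\|\delta\ell\|_1^2+\int|\delta\kappa|^2ds
$$

satisfies $|Q'|\lesssim\|\delta x\|_2^2$ almost everywhere.

Taking differences in (2) gives $\|\delta x_{\xi\xi}\|_0\lesssim Q^{1/2}+\|\delta x_\xi\|_0$. Together with $\|\delta x_\xi\|_0^2\le\|\delta x\|_0\|\delta x_{\xi\xi}\|_0$ and Young's inequality, this yields $\|\delta x\|_2^2\lesssim Q$. Thus $|Q'|\lesssim Q$. Since $Q$ vanishes at one time, Gronwall's inequality gives $Q\equiv0$. ∎

## 5. Proof of the theorem

We first record that $E$ behaves like the square of a Hilbert norm.

**Lemma 4.** *Let $y_j\in U^m$ have bounded energy and converge to $y$ in $H^{m-1}$. Then $y\in U^m$ and $E(y)\le\liminf E(y_j)$. If also $\limsup E(y_j)\le E(y)$, then $y_j\to y$ in $H^m$.*

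*Proof.* Here each curve is differentiated with its own operator $D$. By (5), $y\in U^m$. We can write $E(y)=\|\Psi(y)\|^2$, where

$$
\Psi(y)=\big(y,\ \ell,\ g^{-1/2}\partial_\xi D^{m-1}y\big)\in L^2\times H^{m-1}\times L^2 .
$$

Convergence in $H^{m-1}$ gives $\ell_j\to\ell$ uniformly and $D^ky_j\to D^ky$ in $L^2$ for $k\le m-1$. Since the energies are bounded, $\Psi(y_j)\to\Psi(y)$ weakly. This proves the inequality.

Under the extra hypothesis the norms converge, so $\Psi(y_j)\to\Psi(y)$ strongly. Then $g_j\to g$ in $H^{m-1}$ and $D^my_j\to D^my$ in $L^2$. The identity $\partial_\xi D^ky=gD^{k+1}y$ now gives $D^ky_j\to D^ky$ in $H^{m-k}$, successively for $k=m-1,\dots,0$. ∎

**Existence.** Let $I=[-T_*,T_*]$. By (5) and (10), the $x^\varepsilon$ are uniformly bounded in $H^m$ and uniformly Lipschitz in $H^{m-2}$. By interpolation they are equicontinuous in $H^{m-1}$. The embedding $H^m\subset H^{m-1}$ is compact, so by the Arzelà–Ascoli theorem $x^\varepsilon\to x$ in $C(I;H^{m-1})$ along a sequence $\varepsilon\to0$. The limit is Lipschitz in $H^{m-2}$. By Lemma 4, it takes values in $U^m$ and satisfies

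$$
E(x(t))\le E(x_0)+C|t| . \tag{11}
$$

By (6), the right sides of (1) and (7), both evaluated at $x^\varepsilon$, differ by $O(\varepsilon)$ in $L^2$. Integrating (7) in time and passing to the limit in $L^2$, we obtain

$$
x(t)=x_0+\int_0^t\big(\tau\times\kappa+F(x,t')\big)\,dt' . \tag{12}
$$

So $x$ is a bounded solution on $I$.

**Continuity in time.** By (11) and Lemma 4, $x(t)\to x_0$ in $H^m$ as $t\to0$. Given $t_0\in I$, repeat the construction with initial time $t_0$ and initial curve $x(t_0)\in U^m$. This gives a bounded solution on a two-sided neighbourhood of $t_0$ that is continuous in $H^m$ at $t_0$. By Proposition 3, it agrees with $x$ where both are defined. Hence $x\in C(I;U^m)$. The integrand in (12) is then continuous in $H^{m-2}$, so $x\in C^1(I;H^{m-2})$.

Take $T_0=\min(T,T_*)$. Uniqueness follows from Proposition 3, and the theorem is proved. ∎

## References

[1] M. Aiki and M. Higaki, *An Arnold-type stability analysis of vortex filaments*, arXiv:2610.29353 (2026).

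[2] M. Aiki and T. Iguchi, *Motion of a vortex filament in an external flow*, arXiv:1704.04003 (2017).

[3] G. Dziuk, E. Kuwert and R. Schätzle, *Evolution of elastic curves in $\mathbb R^n$: existence and computation*, SIAM J. Math. Anal. **33** (2002), 1228–1245.

[4] A. J. Majda and A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[5] T. Nishiyama, *Existence of a solution to the mixed problem for a vortex filament equation with an external flow term*, J. Math. Sci. Univ. Tokyo **7** (2000), 35–55.

[6] C. Song, *Local existence and uniqueness of skew mean curvature flow*, arXiv:1904.03822 (2019).

[7] P.-L. Sulem, C. Sulem and C. Bardos, *On the continuous limit for a system of classical spins*, Comm. Math. Phys. **107** (1986), 431–454.

[8] A. Tani and T. Nishiyama, *Solvability of equations for motion of a vortex filament with or without axial flow*, Publ. Res. Inst. Math. Sci. **33** (1997), 509–526.
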